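\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Farnik--Jelonek theorem]{A short proof of the Farnik--Jelonek theorem on stable polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_2(d_1,d_2)$ be the space of polynomial mappings $\C^2\to\C^2$ whose components have degrees at most $d_1$ and $d_2$. Farnik and Jelonek proved that a mapping with as many cusps and nodes as a generic one is topologically stable in this space. We give a short proof, based on B\'ezout's theorem in $\PP^2\times\PP^1$ and on the integration of one pair of vector fields. It yields equivalence by $C^\infty$ diffeomorphisms.
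\end{abstract}

\maketitle

\section{Introduction}

A generic polynomial mapping of the complex plane has the singularities predicted by Whitney's theorem: folds, cusps and nodes. It is natural to ask whether one can recognize the mappings with generic topology by counting these singularities.

Fix positive integers $d_1,d_2$ with $d_1d_2>2$. We write $\Omega=\Omega_2(d_1,d_2)$ for the vector space of polynomial mappings $F=(f,g)\colon\C^2\to\C^2$ with $\deg f\le d_1$ and $\deg g\le d_2$. Its topology is the Euclidean one unless we say otherwise. Two mappings $F,G$ are \emph{topologically equivalent} if $F\circ\Psi=\Phi\circ G$ for some homeomorphisms $\Phi,\Psi$ of $\C^2$. They are \emph{smoothly equivalent} if $\Phi,\Psi$ can be taken to be $C^\infty$ diffeomorphisms. A mapping is \emph{topologically stable in $\Omega$} if it is topologically equivalent to all nearby members of $\Omega$.

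By \cite{jel} and \cite{fjr}, all members of some Zariski open dense subset of $\Omega$ have the same topological type, called the \emph{generic topological type}. Farnik, Jelonek and Ruas \cite{fjr} found that a generic mapping has
$$c=d_1^2+d_2^2+3d_1d_2-6d_1-6d_2+7$$
cusps and
$$n=\tfrac12\left[(d_1d_2-4)((d_1+d_2-2)^2-2)-(\gcd(d_1,d_2)-5)(d_1+d_2-2)-6\right]$$
nodes. Farnik and Jelonek conjectured a converse in \cite{quad} and proved it in \cite[Theorem 1.1]{fj}:

\begin{theo}\label{main}
Every $G\in\Omega$ with $c$ cusps and $n$ nodes is locally stable, and it is topologically stable in $\Omega$. The set of mappings with the generic topological type is Zariski open in $\Omega$.
\end{theo}

We give a short proof of this theorem. The same argument gives the following statement, in which diffeomorphisms replace the homeomorphisms of \cite{fj}.

\begin{co}\label{cor}
For $G\in\Omega$ the following conditions are equivalent:
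\begin{enumerate}
\item $G$ has $c$ cusps and $n$ nodes,
\item $G$ is topologically stable in $\Omega$,
\item $G$ has the generic topological type.
\end{enumerate}
Any two such mappings are smoothly equivalent.
\end{co}

The proof in \cite{fj}, the only earlier one known to us, has two parts, and we simplify both. The first part controls $G$ at infinity and excludes unstable singularities. It uses indices of generalized cusps and nodes, a B\'ezout inequality for nested ideals, and computations of intersection multiplicities at infinity. We record instead each cusp together with its kernel direction. This gives three equations on $\PP^2\times\PP^1$ whose B\'ezout number is exactly $c$. So $c$ cusps leave no room for another solution, and all we need at infinity follows from Euler's formula.

The second part of \cite{fj} trivializes the family of discriminants by means of a Whitney stratification, the Rabier function and the isotopy lemma for non-proper mappings \cite{dj}. The trivialization is then lifted to the source as in \cite{jel}. This requires a further count of nodes at infinity and a division into cases according to whether $d_2$ divides $d_1$. We integrate vector fields in the source and in the target at once, and we measure their growth with a weighted function on the target. None of these tools or cases is then needed. Besides classical facts, we use only the generic count of \cite{fjr}, which is also the starting point of \cite{fj}.

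\begin{re}
The idea that maximal counts force good behavior at infinity is due to Farnik and Jelonek. Lemma \ref{nodes} condenses their argument for nodes, and (\ref{speed}) is a weighted counterpart of their estimate of the Rabier function. The system (\ref{system}) is the usual resolution of the determinantal equations of cusps used in \cite{gm} and \cite{fjr}. Gluing and integrating local vector fields is the classical method of Thom, Levine and Mather \cite{mat}. A stratified version of it is applied to quadratic mappings in \cite{far}.
\end{re}

\section{Preliminary Results}

For $F=(f,g)\in\Omega$ we put $J(F)=f_xg_y-f_yg_x$. The critical set of $F$ is $C(F)=\{J(F)=0\}$, and its discriminant is $\Delta(F)=F(C(F))$. The degree of $J(F)$ is at most $m:=d_1+d_2-2$. We have $m\ge2$ and
\begin{equation}\label{c}
c=(d_1-1)(d_2-1)+m(m-1)>0.
\end{equation}
Since $\gcd(d_1,d_2)\le m$, we also have
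\begin{equation}\label{n}
2n\ge(m^2-2)-(m-5)m-6=5m-8>0\qquad\text{if } d_1d_2\ge5.
\end{equation}

\begin{defi}
A point $p$ is a \emph{fold}, respectively a \emph{cusp}, of $F$ if in holomorphic coordinates centered at $p$ and $F(p)$ the mapping becomes $(x,y^2)$, respectively $(x,y^3+xy)$. A point $w$ of the target is a \emph{node} of $F$ if $F^{-1}(w)$ contains exactly two critical points, both are folds, and the corresponding branches of $\Delta(F)$ are transversal. The mapping $F$ is \emph{locally stable} if each of its critical values is either a node, or the image of exactly one critical point, which is a fold or a cusp.
\end{defi}

We recall three classical facts. For the first two see \cite{wh} and \cite{mn}, and for the third see \cite{chi}.

\smallskip
\noindent\textbf{(W)} \emph{Whitney's criterion.} A germ of rank one can be written as $(x,h(x,y))$ with $h_y(0)=0$. It is a fold if and only if $h_{yy}(0)\ne0$. It is a cusp if and only if $h_{yy}(0)=0$ and $h_{xy}(0)h_{yyy}(0)\ne0$. At a point of rank zero the differential of $J(F)$ vanishes. Hence a critical point $p$ is a fold if and only if $\ker d_pF\cap\ker d_pJ(F)=0$.

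\smallskip
\noindent\textbf{(S)} \emph{Unfoldings of stable multigerms are trivial.} Let $G\in\Omega$ be locally stable and let $w\in\C^2$. For $F\in\Omega$ near $G$ there are holomorphic embeddings $\psi_F$ and $\varphi_F$ of fixed neighborhoods of $G^{-1}(w)$ and of $w$ into $\C^2$ such that $F\circ\psi_F=\varphi_F\circ G$. They depend holomorphically on $F$ and equal the identity for $F=G$.

\smallskip
\noindent\textbf{(R)} \emph{Rouch\'e's theorem.} If $z$ is an isolated zero of a holomorphic mapping from an open subset of $\C^k$ to $\C^k$, then every sufficiently close holomorphic mapping has a zero in a prescribed neighborhood of $z$.

\smallskip
The generic count will be used in the following form.

\begin{theo}[{\cite[Section 3, Lemma 4.1 and Theorem 4.8]{fjr}}]\label{generic}
All members of some Zariski open dense set $U_0\subset\Omega$ are locally stable and have exactly $c$ cusps and $n$ nodes.
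\end{theo}

\section{Main Result}

We start with a standard form of conservation of number (cf.\ \cite[Chapter 12]{ful}).

\begin{lem}\label{bezout}
Let $s=(s_1,s_2,s_3)$ be a triple of forms on $\PP^2\times\PP^1$ of bidegrees $(e_i,1)$, where $e_i\ge0$ and $N:=e_1e_2+e_1e_3+e_2e_3>0$. If $z_1,\dots,z_N$ are distinct isolated zeros of $s$, then $s$ has no other zeros.
\end{lem}

\begin{proof}
Let $V$ be the space of all such triples. The linear systems involved have no base points. Hence the set $Z=\{(s',z)\in V\times\PP^2\times\PP^1: s'(z)=0\}$ is a vector bundle over $\PP^2\times\PP^1$, and so it is irreducible. By the theorems of Bertini and B\'ezout, all triples in some Zariski open dense set $V_0\subset V$ have exactly $N$ zeros. The part of $Z$ over $V_0$ is Zariski open, and it is nonempty because $N>0$. It is therefore dense in $Z$ in the Euclidean topology.

If $s$ had another zero $z_0$, we could thus find $s'\in V_0$ arbitrarily close to $s$ with a zero arbitrarily close to $z_0$. By (R), $s'$ would also have zeros near $z_1,\dots,z_N$. This gives $N+1$ zeros, a contradiction.
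\end{proof}

On the target we use the smooth proper function
$$\rho(w)=1+|w_1|^{2d_2}+|w_2|^{2d_1},\qquad w=(w_1,w_2)\in\C^2.$$
The exponents are chosen so that for every $F\in\Omega$ the function $\rho\circ F$ is a real polynomial on $\C^2=\mathbb{R}^4$ of degree at most $D:=2d_1d_2$.

\begin{lem}\label{cusps}
Let $G\in\Omega$ have at least $c$ cusps. Then:
\begin{enumerate}
\item $G$ has exactly $c$ cusps, and its other critical points are folds,
\item the curve $C(G)$ is irreducible,
\item there are an open ball $B\subset\Omega$ centered at $G$ and $\varepsilon>0$ such that
\begin{equation}\label{proper}
\rho(F(z))\ge\varepsilon(1+|z|)^D\qquad\text{for all } F\in B,\ z\in\C^2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=(f,g)$ and $J=J(G)$. For $(p,[v])\in\C^2\times\PP^1$ consider the system
\begin{equation}\label{system}
d_pf(v)=d_pg(v)=d_pJ(v)=0.
\end{equation}
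By (W) it has a solution over $p$ exactly when $p$ is a critical point which is not a fold. A cusp is isolated among such points and has a one-dimensional kernel, so it gives an isolated solution.

Homogenize the equations in $p$ to forms on $\PP^2\times\PP^1$ of bidegrees $(d_1-1,1)$, $(d_2-1,1)$ and $(m-1,1)$. By (\ref{c}), the number $N$ of Lemma \ref{bezout} equals $c$. Hence $c$ cusps account for all the zeros. This proves (1), and it shows that there are no zeros at infinity. In other words, let $f^+,g^+,J^+$ be the homogeneous parts of $f,g,J$ of degrees $d_1,d_2,m$, so that $J^+$ is the Jacobian of $(f^+,g^+)$. Then the system
\begin{equation}\label{infinity}
d_pf^+(v)=d_pg^+(v)=d_pJ^+(v)=0
\end{equation}
has no solution with $p\ne0$ and $v\ne0$.

To prove (2), suppose that $d_pJ^+=0$ for some $p\ne0$. By Euler's formula $J^+(p)=0$, so the kernel of $d_p(f^+,g^+)$ contains a vector $v\ne0$. This solves (\ref{infinity}), which is impossible. Hence $J$ has degree $m$, and the projective curve it defines is smooth at infinity. The curve is also smooth in $\C^2$, since $dJ\ne0$ at folds and cusps. A smooth projective plane curve is irreducible.

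To prove (3), suppose that $f^+(p)=g^+(p)=0$ for some $p\ne0$. Euler's formula gives $d_pf^+(p)=d_pg^+(p)=0$. Hence $J^+(p)=0$, and so $d_pJ^+(p)=0$. Thus $v=p$ solves (\ref{infinity}), which is again impossible. Consequently the part of degree $D$ of $\rho\circ G$, namely $|f^+|^{2d_2}+|g^+|^{2d_1}$, is positive on the unit sphere. The coefficients of $\rho\circ F$ are continuous in $F$, so (\ref{proper}) holds for all $F$ near $G$ and all $z$ outside a fixed ball. Inside that ball it follows from $\rho\ge1$, after decreasing $\varepsilon$.
\end{proof}

By (\ref{proper}), the mapping $(F,z)\mapsto(F,F(z))$ of $B\times\C^2$ to itself is proper. In particular, if $F\in B$ and $(F',w')$ is close to $(F,w)$, then the whole fiber of $F'$ over $w'$ is close to $F^{-1}(w)$. We refer to this as \emph{properness}.

\begin{lem}\label{nodes}
Let $G\in\Omega$ have at least $c$ cusps and at least $n$ nodes. Then $G$ is locally stable and has exactly $n$ nodes.
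\end{lem}

\begin{proof}
By Lemma \ref{cusps}, $G\colon C(G)\to\Delta(G)$ is a finite mapping of irreducible curves. We claim that its degree is one. If $d_1d_2\ge5$, let $w$ be a node, which exists by (\ref{n}). If $d_1d_2\le4$, let $w$ be the image of a cusp. This cusp is the only critical point over $w$: the local degrees in a fiber add up to at most $d_1d_2$, the cusp contributes $3$, and another critical point would contribute at least $2$. In both cases the normal forms and properness show that every point of $\Delta(G)\setminus\{w\}$ near $w$ has exactly one preimage in $C(G)$. This proves the claim.

It follows that the set
$$P(G)=\{(p,q)\in C(G)\times C(G): p\ne q,\ G(p)=G(q)\}$$
is finite. Its elements are therefore isolated zeros of the mapping
$$\C^4\ni(p,q)\mapsto\bigl(J(G)(p),\,J(G)(q),\,G(p)-G(q)\bigr)\in\C^4.$$
For $F\in U_0$ close to $G$, (R) and Theorem \ref{generic} give $\#P(G)\le\#P(F)=2n$. Thus $n$ nodes of $G$ account for all of $P(G)$, and no other fiber contains two critical points. Together with Lemma \ref{cusps}(1), this proves the lemma.
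\end{proof}

Let $U\subset\Omega$ be the set of mappings with $c$ cusps and $n$ nodes. By the last two lemmas, it makes no difference whether this means ``exactly'' or ``at least''.

\begin{lem}\label{trivial}
The set $U$ is open, and every $G\in U$ is smoothly equivalent to all nearby members of $\Omega$.
\end{lem}

\begin{proof}
Let $G\in U$ and take $B$ as in Lemma \ref{cusps}. Apply (S) at the $c$ images of cusps and at the $n$ nodes of $G$. By properness, every $F$ near $G$ has an image of a cusp, respectively a node, near each of these points. Hence $F\in U$, and $F$ has no further cusps or nodes. After shrinking $B$ we may therefore assume that $B\subset U$, and that the nodes and the images of cusps of all $F\in B$ lie in a fixed ball $\{|w|<R\}$.

Fix $F\in B$. Put $H=F-G$ and $F_t=G+tH$ for $t\in[0,1]$. The derivative $\partial_t\,\rho(F_t(z))=d_{F_t(z)}\rho\,(H(z))$ is a real polynomial in $z$ of degree at most $D$, with coefficients bounded for $t\in[0,1]$. So by (\ref{proper}) there is $M>0$ such that
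\begin{equation}\label{speed}
|d_{F_t(z)}\rho\,(H(z))|<M\rho(F_t(z))\qquad\text{for all } t\in[0,1],\ z\in\C^2.
\end{equation}
We will construct smooth time-dependent vector fields, $\xi_t$ on the source and $\eta_t$ on the target, such that
\begin{gather}
H+dF_t(\xi_t)=\eta_t\circ F_t,\label{lift}\\
|d_w\rho\,(\eta_t(w))|<M\rho(w)\quad\text{whenever } |w|\ge R.\label{bound}
\end{gather}

\emph{Local construction.} Fix $(s,w)\in[0,1]\times\C^2$. We define $\eta$ near $(s,w)$ and $\xi$ near $\{s\}\times F_s^{-1}(w)$. By properness, $\xi$ is then defined on the whole preimage of a neighborhood of $(s,w)$ under $(t,z)\mapsto(t,F_t(z))$.

Since $F_s$ is locally stable, (S) gives $F_t\circ\psi_t=\varphi_t\circ F_s$ for $t$ near $s$. Differentiating in $t$, we see that
$$\xi_t=(\partial_t\psi_t)\circ\psi_t^{-1},\qquad\eta_t=(\partial_t\varphi_t)\circ\varphi_t^{-1}$$
satisfy (\ref{lift}). If $|w|<R$, then (\ref{bound}) asks nothing near $(s,w)$. If $w$ is a regular value of $F_s$, we take instead $\eta_t=0$ and $\xi_t=-(dF_t)^{-1}(H)$, which satisfy both conditions.

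In the remaining case $F_s^{-1}(w)$ contains exactly one critical point $p$, and it is a fold. Choose coordinates at $p$ and $w$ in which $F_s=(x,y^2)$. For small $\tau\in\C$, let $\alpha_\tau$ and $\beta_\tau$ be the translations by $\tau$ of the first coordinate in the source and in the target. Then $F_s\circ\alpha_\tau=\beta_\tau\circ F_s$ near $p$. The same identity defines $\alpha_\tau$ near the other points of the fiber, which are regular. So for any $\lambda\in\C$ we may replace $\psi_t$ and $\varphi_t$ by $\psi_t\circ\alpha_{\lambda(t-s)}$ and $\varphi_t\circ\beta_{\lambda(t-s)}$. This adds $\lambda\,\partial_x$ to $\xi_s(p)$. Choose $\lambda$ so that $\xi_s(p)\in\C\,\partial_y=\ker d_pF_s$. Then (\ref{lift}) gives
$$\eta_s(w)=H(p).$$
By (\ref{speed}), the inequality in (\ref{bound}) holds at $(s,w)$, and by continuity it holds nearby.

\emph{Gluing.} We now have local solutions $(\xi^i,\eta^i)$ over the sets of an open cover of $[0,1]\times\C^2$. Take a smooth partition of unity $(\chi_i)$ subordinate to this cover and put
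$$\eta_t(w)=\sum_i\chi_i(t,w)\,\eta^i_t(w),\qquad\xi_t(z)=\sum_i\chi_i(t,F_t(z))\,\xi^i_t(z).$$
Conditions (\ref{lift}) and (\ref{bound}) are preserved by convex combinations, so they hold for these fields.

\emph{Integration.} By (\ref{bound}) and the compactness of $[0,1]\times\{|w|\le R\}$, the derivative of $\log\rho$ along the trajectories of $\eta$ is bounded. Hence each trajectory is bounded and extends to all of $[0,1]$, whatever its initial time. If $z(t)$ is a trajectory of $\xi$, then $F_t(z(t))$ is a trajectory of $\eta$ by (\ref{lift}). Thus $z(t)$ is bounded by (\ref{proper}), and it also extends to $[0,1]$. The flows $\Psi_t$ of $\xi$ and $\Phi_t$ of $\eta$, started at time $0$, are therefore diffeomorphisms of $\C^2$, and $F_t\circ\Psi_t=\Phi_t\circ G$. Taking $t=1$ finishes the proof.
\end{proof}

The stability assertions of Theorem \ref{main} are now proved. For its last assertion we must check that the topological type detects cusps and nodes. We use two more classical facts. The Milnor number $\mu$ of a reduced plane curve germ is invariant under homeomorphisms of the ambient plane \cite{le}. Moreover, by the versality theorem \cite{agv}, a germ $(x,h(x,y))$ with $\ord h(0,y)=3$ is holomorphically equivalent to a germ $(x,y^3+a(x)y)$ with $a(0)=0$.

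\begin{lem}\label{invariance}
If $F\in\Omega$ is topologically equivalent to some $G\in U$, then $F\in U$.
\end{lem}

\begin{proof}
Let $F\circ\Psi=\Phi\circ G$. Then $F$ is proper and has finite fibers. The local degree at a point is the largest cardinality of a fiber in a small neighborhood of that point, so $\Psi$ preserves it. The critical points are those of local degree greater than one. Hence $\Psi(C(G))=C(F)$ and $\Phi(\Delta(G))=\Delta(F)$. A point of rank zero has local degree at least $4$. So at each critical point $F$ has the form $(x,h(x,y))$, where $\ord h(0,y)\in\{2,3\}$ is the local degree.

Let $w$ be a node of $G$. Over $\Phi(w)$ there are exactly two critical points of $F$. They have local degree $2$, so they are folds by (W). At $\Phi(w)$ the curve $\Delta(F)$ has $\mu=1$, so it has two transversal branches there. Thus $\Phi(w)$ is a node of $F$.

Let $p$ be a cusp of $G$. Then $\Psi(p)$ is the only critical point of $F$ in its fiber, and the germ of $F$ there is equivalent to $(x,y^3+a(x)y)$. Its discriminant $\{4a(w_1)^3+27w_2^2=0\}$ is smooth if $a\equiv0$, and has $\mu=3\ord a-1$ otherwise. Since $\mu=2$, we get $\ord a=1$, so $\Psi(p)$ is a cusp by (W). Hence $F$ has at least $c$ cusps and $n$ nodes.
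\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Every $G\in U$ is locally stable by Lemma \ref{nodes} and topologically stable in $\Omega$ by Lemma \ref{trivial}.

By (W), being a fold or a cusp is a constructible condition on the $3$-jet. Two folds with a common value are transversal exactly when their differentials have different images. Hence $U$ is constructible, by Chevalley's theorem. It is also open and contains $U_0$, so it is Zariski open and dense, and therefore connected. By Lemma \ref{trivial} the classes of smooth equivalence in $U$ are open, so there is only one class. Thus all members of $U$ have the generic topological type. By Lemma \ref{invariance} no other member of $\Omega$ has this type.

Finally, $U$ is dense, so a topologically stable mapping is topologically equivalent to a member of $U$. It therefore has the generic topological type.
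\end{proof}

\section{Examples}

\begin{ex}
In $\Omega_2(2,2)$ we have $c=3$ and $n=0$. For $G=(x^2+y,x+y^2)$ the system (\ref{system}) reduces to $[v]=(1:-2x)$, $y=2x^2$, $8x^3=1$. In the source coordinates $u=x^2+y$ and $x$ we have $G=(u,h)$ with $h=x+(u-x^2)^2$. At the three solutions $h_{ux}h_{xxx}=-96x^2\ne0$, so they are cusps. Hence $G$ has the generic topological type, as was first shown in \cite{quad}.
\end{ex}

\begin{ex}
In $\Omega_2(3,1)$ we have $c=2$ and $n=0$. The mapping $G=(y^3+xy,x)$ is proper and locally stable, but it has only one cusp, so it is not topologically stable in $\Omega_2(3,1)$. The missing zero of (\ref{system}) lies at infinity: the pair $p=(1,0)$, $v=(0,1)$ solves (\ref{infinity}). For $t\ne0$ the deformation $(y^3+xy+tx^2y,\,x)$ has a second cusp at $(-1/t,0)$, and so it has the generic topological type.
\end{ex}

\end{document}
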